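\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Finite Time Breakdown for a Conducting Viscous Drop in an Electric Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a perfectly conducting viscous drop in a uniform electric field breaks down in finite time if its energy is sufficiently negative. The drop is three-dimensional and moves by the quasistationary Stokes equations under surface tension and Maxwell stress. The result applies, for every volume and every field strength, to all sufficiently long prolate spheroids aligned with the field: At the maximal time the curvature blows up or the surface approaches itself. For the proof we bound the viscous dissipation from below by the square of the energy, uniformly over all shapes. The main obstacle is the pressure, which has no sign. We control it by an inequality for pressures supported on small sets and by an analysis of the concentration of electrostatic energy.
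\end{abstract}

\noindent{\bf AMS-Classification:} 35R35, 35B44, 76D07, 76W05

\section{Introduction and Main Results}\label{intro}

An uncharged drop of a conducting liquid in an electric field is pulled apart by the charges induced on its surface, while surface tension holds it together. In 1964, Taylor computed within a spheroidal approximation the field strength at which this balance is lost, and he described the conical tips of disintegrating drops, see \cite{taylor}. For a very viscous liquid the motion is governed by the Stokes equations. Simulations by Sherwood, see \cite{sherwood}, and by Fontelos, Kindel\'an, and Vantzos, see \cite{fkv}, indicate that the solutions of this free boundary problem can cease to exist after a finite time. To our knowledge, this has not been proven. In this work we prove finite time breakdown for a drop in a medium of negligible viscosity.

Let $\Omega_t\subset\R^3$ be the bounded domain occupied by the liquid at time $t$. Its boundary $\Gamma_t$ has outer normal $n$, mean curvature $H=\Div_\Gamma n$, and normal velocity $V$. The velocity $u$, the pressure $p$, and the potential $\varphi$ satisfy
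\begin{align}
-\Delta u+\nabla p=0,\qquad \Div u&=0 &&\text{in }\Omega_t,\label{g1}\\
(2Du-pI)n&=\big(\tfrac12|\nabla\varphi|^2-H\big)n &&\text{on }\Gamma_t,\label{g2}\\
V&=u\cdot n &&\text{on }\Gamma_t,\label{g3}\\
\Delta\varphi=0\ \text{ in }\R^3\setminus\overline{\Omega_t},\qquad \varphi&=0 &&\text{on }\overline{\Omega_t}.\label{g4}
\end{align}
Here $Du$ is the symmetric gradient, and $\varphi=x_3+c(t)+O(|x|^{-2})$ at infinity with an unknown constant $c(t)$. The latter condition expresses that the applied field is uniform and that the net charge vanishes. If $\mu_0,\sigma_0,\varepsilon_0,E_0$ denote the viscosity, the surface tension, the permittivity, and the field strength, then lengths are measured in units of $\sigma_0/(\varepsilon_0E_0^2)$ and times in units of $\mu_0/(\varepsilon_0E_0^2)$. The flow preserves the volume $|\Omega_t|$ and decreases the energy
\begin{equation}\label{energy}
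\E(\Omega):=A(\Omega)-\tfrac12\alpha(\Omega).
\end{equation}
Here $A(\Omega)$ is the area of $\partial\Omega$, and the polarizability is given by
\begin{equation}\label{pol}
\alpha(\Omega):=\min\Big\{\int_{\R^3}|\nabla v|^2\dd x:\ v\in\dot H^1(\R^3),\ \nabla v=e_3\text{ in }\Omega\Big\}.
\end{equation}

Without the electric field, G\"unther and Prokert proved short time existence and the stability of the ball in \cite{gp}, and Eggers and Fontelos argued in \cite{ef} that an isolated axisymmetric drop does not break up. For drops carrying a net charge, Fontelos and Friedman studied the neighborhood of the sphere and its bifurcations, see \cite{ff}, and Betel\'u, Fontelos, Kindel\'an, and Vantzos observed self-similar conical tips numerically, see \cite{bfkv}. Julin and La Manna established a continuation criterion for charged inviscid drops in \cite{jl}. Moreover, Muratov and Novaga showed in \cite{mn} that the variational model of a conducting drop is ill-posed. None of these results gives an upper bound on the lifespan of a solution. In particular, an energy which is unbounded below does not prevent a drop from stretching for all times.

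Our strategy is to show $\frac{\mathrm d}{\mathrm dt}\E\le-c\,\E^2$. As in the classical arguments for negative energy, cf.\ \cite{levine}, the starting point is that $A$ and $\alpha$ scale differently under dilations. However, dilations are not incompressible, so the corresponding virial identity only determines $\int_\Omega p$. We therefore have to exclude that a large negative pressure holds the drop together, and we have to do so without any information on its shape. For this we first show that a negative pressure on a set of small volume has to be balanced by compressive stresses. Surface tension is not compressive. The electric stress is compressive in two directions, and it can concentrate near small parts of the drop. Using that $|\varphi|$ is subharmonic, we show that it balances a negative pressure of at most one quarter of the concentrated part of $\int|\nabla\varphi|^2$. This factor is small enough to close the estimate.

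The notions of a drop and of a solution are fixed in Section \ref{pre}. They include all bounded smooth domains and all classical solutions.

\begin{theorem}[Finite Lifespan]\label{main}
There is an absolute constant $\Lambda>0$ with the following property: If $(\Omega_t)_{t\in[0,T)}$ is a solution of \eqref{g1}--\eqref{g4} and $\E(\Omega_0)\le-\Lambda|\Omega_0|$, then
\[
T\le\frac{\Lambda^2\,|\Omega_0|}{2\,|\E(\Omega_0)|}.
\]
\end{theorem}

Apart from connectedness, nothing is assumed here about the shape or the topology. For the existence of solutions, note that \eqref{g1}--\eqref{g2} is solvable only if the field exerts no torque on the drop. This holds for \emph{symmetric} drops, by which we mean that they are invariant under $x_3\mapsto-x_3$. Furthermore, $u$ is determined only up to the space $\mathcal R$ of infinitesimal rigid motions. We call a solution \emph{normalized} if $\int_{\Omega_t}u\cdot\xi\dd x=0$ for all $\xi\in\mathcal R$. Finally, $r(\Gamma)$ denotes the supremum of all $r$ such that every point of $\Gamma=\partial\Omega$ is touched by a ball of radius $r$ in $\Omega$ and by one in its complement.

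\begin{theorem}[Local Well-Posedness and Breakdown Criterion]\label{local}
For every symmetric drop $\Omega_0$ there is a unique maximal normalized solution $(\Omega_t)_{t\in[0,T_{\max})}$. It is symmetric, and it is smooth for $t>0$. If $T_{\max}<\infty$, then $r(\Gamma_t)\to0$ as $t\to T_{\max}$.
\end{theorem}

\begin{cor}[Breakdown of Long Spheroids]\label{spheroid}
There is an absolute constant $C$, and for every $V_0>0$ there is a $\lambda_0$, such that the following holds: The solution starting from a prolate spheroid with volume $V_0$, axis $\R e_3$, and aspect ratio $\lambda\ge\lambda_0$ satisfies
\[
T_{\max}\le C\lambda^{-2}\log\lambda\qquad\text{and}\qquad r(\Gamma_t)\to0\ \text{ as }t\to T_{\max}.
\]
\end{cor}

Thus the curvature becomes unbounded or two parts of the surface come together. We do not decide between these alternatives, see Remark \ref{limits}.

Section \ref{pre} contains the notation and the basic identities. Pressures on small sets are studied in Section \ref{small}, and the electric stress is treated in Section \ref{lower}. Theorem \ref{main} is deduced in Section \ref{life}. The local theory, which is not used before, is the subject of Section \ref{exist}.

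\section{Preliminaries and Basic Identities}\label{pre}

We write $\nabla'=(\partial_1,\partial_2)$, $B_r=B_r(0)$, and $(\nabla\xi)_{ij}=\partial_j\xi_i$. The divergence of a matrix field is taken row by row, and $|\cdot|$ is the Frobenius norm. For a matrix or a matrix valued measure, $N\ge-RI$ means $y\cdot Ny\ge-R|y|^2$ for all $y\in\R^3$. The Lebesgue and the surface measure are often omitted in integrals.

\subsection{Drops and Height Functions}

A \emph{drop} is a bounded connected open set which is, near each boundary point, the subgraph of a function of class $W_4^{7/4}$. For a smooth drop with boundary $\Sigma$, normal $n_\Sigma$, and $d:=r(\Sigma)$, we set
\[
X_0:=W_4^{3/4}(\Sigma),\qquad X_1:=W_4^{7/4}(\Sigma),\qquad U:=\{h\in X_1:\|h\|_\infty<d/4\}.
\]
The space $X_0\hookrightarrow C^{1/4}(\Sigma)$ is a Banach algebra, on which smooth functions act smoothly by composition. For $h\in U$ the surface $\Gamma_h:=\{x+h(x)n_\Sigma(x):x\in\Sigma\}$ bounds a drop $\Omega_h$. It is the image of the reference drop under the $C^{1,1/4}$-diffeomorphism
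\[
\Theta_h(x+sn_\Sigma(x)):=x+\big(s+\chi_0(s/d)h(x)\big)n_\Sigma(x),\qquad x\in\Sigma,\ |s|<d,
\]
extended by the identity, where $\chi_0\in C_c^\infty(-1,1)$, $\chi_0(0)=1$, and $|\chi_0'|\le2$. Every drop has this form: Mollifying its boundary at a small scale $\delta$ gives a surface $\Sigma$ at distance $O(\delta^{5/4})$ with $r(\Sigma)\ge c\delta^{3/4}$. The vector $\nu(h):=n/(n\cdot n_\Sigma)$ is a smooth function of $(x,h,\nabla h)$, and \eqref{g3} reads $\partial_th=u\cdot\nu(h)$. Here and below, functions on $\Gamma_h$ and on $\Sigma$ are identified by means of $\Theta_h$.

\subsection{The Electric Potential}\label{potential}

Let $v$ be the minimizer in \eqref{pol}. Then $v=x_3+c$ in $\Omega$, and $\varphi=x_3+c-v$ is the solution of \eqref{g4}. By Schauder theory, $\varphi$ is Lipschitz on $\R^3$ and of class $C^{1,1/4}$ up to $\Gamma$. If $q:=\partial_n\varphi$ denotes the exterior normal derivative, then $-\Delta v=q\,\mathcal H^2|_\Gamma$ and
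\begin{equation}\label{moments}
\int_\Gamma q=0,\qquad \int_\Gamma qx_3=\int_\Gamma qv=\alpha .
\end{equation}
Pulling the equation back by $\Theta_h$, we see that $\alpha$ and $q\in C^\beta(\Sigma)$ depend smoothly on $h\in C^{1,\beta}(\Sigma)$ for $0<\beta\le\frac14$. We introduce
\[
\alpha':=\int_{\R^3}|\nabla'v|^2=\int_{\R^3}|\nabla'\varphi|^2,\qquad M(w):=\nabla w\otimes\nabla w-\tfrac12|\nabla w|^2I .
\]
The tensors $M(\varphi)$ and $M(v)$ are divergence free away from $\Gamma$. The inner and outer traces of $\nabla v$ are $e_3$ and $e_3-qn$. Computing the jumps, we find
\begin{equation}\label{maxwell}
\Div M(\varphi)=\tfrac12q^2n\,\mathcal H^2|_\Gamma,\qquad \Div M(v)=\big(\tfrac12q^2n-qe_3\big)\mathcal H^2|_\Gamma .
\end{equation}
Since $M(v)=O(|x|^{-6})$, it follows for every affine vector field $\xi$ that
\begin{equation}\label{rellich}
\frac12\int_\Gamma q^2\,\xi\cdot n=\int_\Gamma q\,\xi_3-\int_{\R^3}M(v):\nabla\xi .
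\end{equation}

\subsection{Solutions, Virial Identities, and Dissipation}

For $\xi\in C^1(\R^3;\R^3)$ we set
\[
\ell(\xi):=\int_\Gamma\big(\tfrac12q^2\,\xi\cdot n-\Div_\Gamma\xi\big).
\]
If $\Gamma=\Gamma_h$, then there is a smooth function $G$ such that
\begin{equation}\label{G}
\int_\Gamma\Div_\Gamma\xi=\int_\Sigma G(x,h,\nabla h):\nabla_\Sigma(\xi\circ\Theta_h).
\end{equation}
For $\xi\in W^1_{4/3}(\Omega)$ the last factor belongs to $W_{4/3}^{-3/4}(\Sigma)=X_0'$. Hence $\ell$ extends continuously to $W^1_{4/3}(\Omega)$.

\begin{definition}[Stokes State, Solution]
A \textbf{Stokes state} consists of a drop $\Omega$, a divergence free $u\in W_4^1(\Omega;\R^3)$, and $p\in L_4(\Omega)$, such that
\begin{equation}\label{weak}
\int_\Omega(2Du-pI):\nabla\xi=\ell(\xi)\qquad\text{for all }\xi\in W^1_{4/3}(\Omega;\R^3).
\end{equation}
A \textbf{solution} of \eqref{g1}--\eqref{g4} is a family of Stokes states which, on a neighborhood $J$ of every time, is described by a height function $h\in C(J;U)\cap C^1(J;X_0)$ with $\partial_th=u\cdot\nu(h)$.
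\end{definition}

This class does not depend on the choice of $\Sigma$, since composition with and inversion of $C^1$-diffeomorphisms of class $W_4^{7/4}$ are continuous operations in these spaces. If $p$ and $Du$ are extended by zero, then \eqref{maxwell} and \eqref{weak} give
\begin{equation}\label{balance}
\nabla p=\Div\big(S+M(\varphi)+2Du\big)\quad\text{in }\R^3,\qquad S:=(I-n\otimes n)\,\mathcal H^2|_\Gamma\ge0 .
\end{equation}

\begin{lem}[Virial Inequality]\label{virial}
Every Stokes state satisfies
\[
\int_\Omega p+\frac{\alpha'}2\le\frac56A-\frac\alpha2+\int_\Omega|Du| .
\]
\end{lem}

\begin{proof}
By \eqref{moments}, the right-hand side of \eqref{rellich} equals $\frac32\alpha$ for $\xi=x$ and $\frac12\alpha+\alpha'$ for $\xi=x_3e_3$. Inserting these two fields into \eqref{weak}, we obtain
\[
\int_\Omega p=\frac23A-\frac\alpha2,\qquad
\int_\Omega p=\int_\Gamma(1-n_3^2)-\frac\alpha2-\alpha'+2\int_\Omega\partial_3u_3 .
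\]
The assertion follows by taking the mean of the two identities.
\end{proof}

\begin{lem}[Energy Identity]\label{diss}
Along a solution, $|\Omega_t|$ is constant and $\frac{\mathrm d}{\mathrm dt}\E(\Omega_t)=-2\int_{\Omega_t}|Du|^2$.
\end{lem}

\begin{proof}
Let a smooth surface move with normal velocity $V$. Then $\dot v=\dot c+qV$ on the outer side of $\Gamma$. Using $\nabla v=e_3-qn$ and $\int_\Gamma\partial_nv=0$, we get
\[
\dot\alpha=\int_\Gamma(1-|\nabla v|^2)V-2\int_\Gamma\dot v\,\partial_nv=\int_\Gamma q^2V .
\]
Thus, $\E'(h)[\xi\cdot\nu(h)]=-\ell(\xi)$ for smooth $h$ and $\xi$. The area is the integral of a smooth function of $(x,h,\nabla h)$, and $X_0\hookrightarrow W^{1/4}_{4/3}(\Sigma)$. Therefore $\E'(h)$ is an element of $X_0'$ which depends continuously on $h\in U$. By approximation, the formula holds for all $h\in U$ and $\xi\in W^1_4(\Omega)$. By mollification in time, the chain rule holds for $h\in C(J;U)\cap C^1(J;X_0)$. Hence $\frac{\mathrm d}{\mathrm dt}\E=-\ell(u)$, and we conclude by \eqref{weak}. Finally, $\frac{\mathrm d}{\mathrm dt}|\Omega_t|=\int_\Gamma u\cdot n=0$.
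\end{proof}

\subsection{Some Facts from Potential Theory}

Let $f\in H^1_{\rm loc}$ be a bounded subharmonic function on an open subset of $\R^3$. We use its upper semicontinuous representative and put $m:=\Delta f\ge0$. At every point $x$, the mean of $f$ over $\partial B_r(x)$ decreases to $f(x)$ as $r\downarrow0$, and its derivative with respect to $r$ is $m(B_r(x))/(4\pi r^2)$. Consequently, if $\kappa\in C_c^\infty$ is radial with $\int\kappa=1$ and $\kappa_s:=s^{-3}\kappa(\cdot/s)$, then
\begin{equation}\label{pointwise}
\kappa_s*f(x)\to f(x)\quad\text{and}\quad s^{-1}m(B_s(x))\to0\qquad\text{as }s\to0
\end{equation}
at every point, with locally uniform bounds. Moreover, every point is a Lebesgue point of $f$. Mollification and dominated convergence thus yield
\begin{equation}\label{chain}
\tfrac12\Delta(f^2)=|\nabla f|^2+fm,\qquad \tfrac16\Delta(f^3)=f|\nabla f|^2+\tfrac12f^2m .
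\end{equation}

Next, let $w=\frac1{4\pi|x|}*m$, where $m\ge0$ is a compactly supported measure of finite energy. The Fourier multiplier $(\xi_1^2+\xi_2^2-\xi_3^2)/|\xi|^4$ has the kernel $\frac1{8\pi}(\Delta-2\partial_3^2)|x|=x_3^2/(4\pi|x|^3)$. Hence
\begin{equation}\label{Q}
Q(w):=\int_{\R^3}\big(|\nabla'w|^2-(\partial_3w)^2\big)=\iint\frac{(x_3-y_3)^2}{4\pi|x-y|^3}\dd m(x)\dd m(y).
\end{equation}
As $m$ has no atoms, we may set the kernel equal to zero on the diagonal. It is then nonnegative and lower semicontinuous. Thus $Q(w)$ is lower semicontinuous with respect to weak-$*$ convergence of such measures $m$.

\section{Pressures Supported on Small Sets}\label{small}

Divergence free matrix fields cannot concentrate in positive definite directions. This principle appears in the structure theorem of De Philippis and Rindler, see \cite{dpr}, and in Serre's compensated integrability, see \cite{serre}. Its most general form is Bouchitt\'e's vanishing mass conjecture, see \cite{bouchitte}, which Gennaioli and Rindler recently proved by means of the heat flow in \cite{gr}. For pressures which are bounded in $L_1$, Lemma \ref{limit} below is a variant of their result. We have no such bound, so we give an independent proof. It uses F\"ollmer's drift, see \cite{follmer}; a similar logarithmic gain was obtained from this drift by Eldan and Lee in \cite{el}.

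For a matrix $N$, let $N^-$ be the smallest $R\ge0$ with $N\ge-RI$. Note that $N^-\le|N|$.

\begin{lem}\label{gauss}
Let $p\in C_c^\infty(\R^3)$ and $N\in C_c^\infty(\R^3;\R^{3\times3})$ satisfy $\nabla p=\Div N$. Let $\gamma$ be a Gaussian probability measure whose covariance is a positive multiple of $I$. If $K:=\supp p$ fulfills $0<\gamma(K)<\frac13$, then
\[
\int p\dd\gamma\ge-\int N^-\dd\gamma-\frac{15}{\sqrt L}\int|N|\dd\gamma,\qquad L:=\log\frac1{3\gamma(K)} .
\]
\end{lem}

\begin{proof}
By scaling, we may assume that $\gamma$ is the standard Gaussian and that $\int|N|\dd\gamma=1$. We choose a smooth function $\psi>0$, constant outside a compact set, such that
\[
\psi\ge|N|\ \text{ on }\R^3,\qquad \psi\ge1/\gamma(K)\ \text{ on }K,\qquad \bar\psi:=\int\psi\dd\gamma\le3 .
\]
Let $(W_s)_{s\in[0,1]}$ be a standard Brownian motion in $\R^3$ with transition semigroup $P_s$. We define the bounded process $b_s:=(\nabla\log P_{1-s}\psi)(W_s)$ and put $Y_s:=\int_0^sb\cdot\mathrm dW$. It\^o's formula gives
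\[
\log\frac{\psi(W_1)}{\bar\psi}=Y_1-\frac12\int_0^1|b_s|^2\dd s\le Y_1 .
\]
Let $\tau$ be the first time at which $Y$ reaches $L$, and let $\tau=1$ if there is no such time. Then $Y_\tau\le L$. On the event $\{W_1\in K\}$ we have $Y_1\ge L$ and therefore $Y_\tau=L$. Thus $Lp(W_1)=p(W_1)Y_\tau$. We represent $p(W_1)$ and $N(W_1)$ as stochastic integrals and apply the It\^o isometry twice. As $\nabla P_sp=\Div P_sN$, this yields
\begin{equation}\label{ito}
L\int p\dd\gamma=\mathbb E\int_0^\tau b_s\cdot(\nabla P_{1-s}p)(W_s)\dd s=\mathbb E\Big[N(W_1):\int_0^\tau b\otimes\mathrm dW\Big].
\end{equation}
By Girsanov's theorem, $\widetilde W_s:=W_s-\int_0^sb_r\dd r$ is a Brownian motion for the probability measure with density $\psi(W_1)/\bar\psi$. We denote its expectation by $\widetilde{\mathbb E}$ and split
\[
\int_0^\tau b\otimes\mathrm dW=B+\Xi,\qquad B:=\int_0^\tau b\otimes b\dd s\ge0,\qquad \Xi:=\int_0^\tau b\otimes\mathrm d\widetilde W .
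\]
Taking traces, we find $\tr B=Y_\tau-\tr\Xi\le L-\tr\Xi$. It follows that $\widetilde{\mathbb E}|\Xi|^2=3\,\widetilde{\mathbb E}\tr B\le3L$ and
\[
N:(B+\Xi)\ge-N^-\tr B-|N||\Xi|\ge-LN^--(1+\sqrt3)\,\psi\,|\Xi|,
\]
where $N$ and $\psi$ are evaluated at $W_1$. Since $\mathbb E[\psi(W_1)|\Xi|]=\bar\psi\,\widetilde{\mathbb E}|\Xi|\le3\sqrt{3L}$ and $3\sqrt3(1+\sqrt3)<15$, the assertion follows from \eqref{ito}.
\end{proof}

We will use this inequality in the following local form.

\begin{lem}\label{limit}
Let $K_k$ be closed sets with $|K_k\cap B_4|\to0$, and let $p_k\in L_1(B_4)$ vanish outside $K_k$. Let $N_k$ be matrix valued measures and $R_k\ge0$ be measures on $B_4$, all of uniformly bounded mass, such that
\[
\nabla p_k=\Div N_k,\qquad N_k\ge-R_kI,\qquad R_k\wto R\qquad\text{in }B_4 .
\]
Then, for all large $k$,
\begin{equation}\label{dualbound}
\Big|\int p_k\theta\Big|\le C\|\theta\|_{C^{1/2}}\qquad\text{for all }\theta\in C_c^{1/2}(B_3).
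\end{equation}
Moreover, every distributional limit $p$ of $(p_k)$ is a Radon measure in $B_2$ and satisfies $p\ge-R$ there.
\end{lem}

\begin{proof}
For \eqref{dualbound} we may assume that $p_k$ and $N_k$ are smooth in $B_{15/4}$, by mollifying and enlarging $K_k$ slightly. We fix $\chi_1\in C_c^\infty(B_{15/4})$ with $\chi_1=1$ on $B_{7/2}$ and set $\pi_k:=\Delta^{-1}\Div\Div(\chi_1N_k)$. Since $\|\nabla^2\Delta^{-1}\theta\|_\infty\le C\|\theta\|_{C^{1/2}}$, the functions $\pi_k$ satisfy \eqref{dualbound}. The difference $p_k-\pi_k$ is harmonic in $B_{7/2}$. Its gradient $\Div N_k-\nabla\pi_k$ is bounded in the sense of distributions, hence uniformly bounded on $B_3$. By the Calder\'on--Zygmund estimate $|\{|\pi_k|>\lambda\}|\le C/\lambda$, there are points of $B_1\setminus K_k$ at which $|p_k-\pi_k|=|\pi_k|\le C$. So $p_k-\pi_k$ is uniformly bounded on $B_3$, which proves \eqref{dualbound}.

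Now let $\chi\in C_c^\infty(B_3)$ with $\chi\ge0$ and $\chi=1$ near $\overline{B_2}$. The distribution
\[
F_k:=\nabla(\chi p_k)-\Div(\chi N_k)=p_k\nabla\chi-N_k\nabla\chi
\]
is supported in the interior of the shell $\mathcal A:=\overline{B_3}\setminus B_2$ and vanishes on constant vectors. Hence \eqref{dualbound} implies $|\langle F_k,\xi\rangle|\le C\|\nabla\xi\|_{C(\mathcal A)}$. By the theorems of Hahn--Banach and Riesz, $F_k=\Div G_k$ for matrix valued measures $G_k$ on $\mathcal A$ of uniformly bounded mass. Thus
\[
\nabla(\chi p_k)=\Div(\chi N_k+G_k),\qquad \chi N_k+G_k\ge-(\chi R_k+|G_k|)I\qquad\text{in }\R^3 .
\]
Along a subsequence, $|G_k|$ converges weakly-$*$ to a measure $\bar G$ on $\mathcal A$. We mollify at scales which tend to zero so fast that the measure of the support of the mollified pressure still tends to zero. For a fixed $\gamma$, Lemma \ref{gauss} then applies with $L\to\infty$. It shows that $\chi p+\chi R+\bar G$ is nonnegative when tested with the density of $\gamma$. Letting the variance tend to zero, we see that this distribution is nonnegative. In $B_2$ it equals $p+R$.
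\end{proof}

\section{A Lower Bound for the Pressure}\label{lower}

Since $M(\varphi)\ge-\frac12|\nabla\varphi|^2I$, Lemma \ref{limit} bounds the negative part of the pressure by $\frac12|\nabla\varphi|^2$. In order to use Lemma \ref{virial}, we have to replace this by $\frac12|\nabla'\varphi|^2$.

\begin{prop}\label{locprop}
For every $\varepsilon>0$ there is a $\delta>0$ with the following property: Let $K$ be closed with $|K\cap B_4|\le\delta$. Let $\varphi$ be Lipschitz on $B_4$, zero on $K$, and harmonic in $B_4\setminus K$, and let $p\in L_1(B_4)$ vanish outside $K$. Assume that
\[
\nabla p=\Div\big(S+M(\varphi)+Z\big)\qquad\text{in }B_4,
\]
where $S\ge0$ is a finite measure with values in the symmetric matrices and $Z\in L_1(B_4;\R^{3\times3})$. Then, for all $0\le\eta\in C_c^1(B_1)$ with $\|\eta\|_{C^1}\le1$,
\[
\int\eta\big(p+\tfrac12|\nabla'\varphi|^2\big)\ge-\varepsilon\Big(|S|(B_4)+\int_{B_4}|\nabla\varphi|^2+\frac1\delta\int_{B_4}|Z|\Big).
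\]
\end{prop}

\begin{proof}
Assume that the assertion fails for some $\varepsilon$ and all $\delta=1/k$. The hypotheses are invariant under $(\varphi,p,S,Z)\mapsto(\lambda\varphi,\lambda^2p,\lambda^2S,\lambda^2Z)$, and $p=0$ if the bracket on the right vanishes. So we find counterexamples with
\begin{equation}\label{contra}
|S_k|(B_4)+\int_{B_4}|\nabla\varphi_k|^2+k\int_{B_4}|Z_k|=1,\qquad \int\eta_k\big(p_k+\tfrac12|\nabla'\varphi_k|^2\big)\le-\varepsilon .
\end{equation}
In the following, we pass to subsequences without mention.

The functions $|\varphi_k|$ are subharmonic, and $\Delta|\varphi_k|$ is supported in $\{\varphi_k=0\}$. Let $a_k$ be the mean of $|\varphi_k|$ over $B_4$. By Poincar\'e's inequality, $g_k:=|\varphi_k|-a_k\wto g$ in $H^1(B_4)$. We may assume that $(a_k)$ is bounded or tends to infinity, and we set
\[
f_k:=|\varphi_k|\ \text{ in the first case},\qquad f_k:=|\varphi_k|/a_k\ \text{ in the second case}.
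\]
Then $f_k\wto f$ in $H^1(B_4)$, where $f\equiv1$ in the second case. The functions $f_k$ and $f$ are nonnegative and subharmonic, hence uniformly bounded on $B_3$. We introduce the following weak-$*$ limits of measures on $B_3$:
\begin{gather*}
|\nabla\varphi_k|^2\wto\mu,\qquad |\nabla'\varphi_k|^2\wto\mu',\qquad f_k|\nabla\varphi_k|^2\wto\mu_1,\\
(\partial_i(g_k-g))^2\wto\omega_i,\qquad \sigma_k:=|S_k|+|\nabla\varphi_k|^2+|Z_k|\wto\sigma .
\end{gather*}
The measure $\omega:=\omega_1+\omega_2+\omega_3$ is the concentrated part of the electric energy. It corresponds to the strange term of Cioranescu and Murat, see \cite{cm}. We have $\mu=|\nabla g|^2+\omega$ and $\mu'\ge\omega_1+\omega_2$. By Lemma \ref{limit}, $p_k$ converges in $B_2$ to a Radon measure $p$ with
\begin{equation}\label{crude}
p\ge-\tfrac12\mu .
\end{equation}
By \eqref{dualbound}, we even have $\int p_k\theta_k\to\int\theta\dd p$ whenever the $\theta_k$ are uniformly Lipschitz, are supported in a fixed compact subset of $B_2$, and converge uniformly to $\theta$.

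\begin{claim}\label{c1}
In $B_3$ we have $\mu(\{f=0\})=0$ and $f\mu-\mu_1=\frac12f\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{chain} and $|\varphi_k|\Delta|\varphi_k|=0$,
\begin{equation}\label{levelk}
|\nabla\varphi_k|^2=\tfrac12\Delta(\varphi_k^2),\qquad |\varphi_k||\nabla\varphi_k|^2=\tfrac16\Delta(|\varphi_k|^3).
\end{equation}
In the first case, we pass to the limit and use \eqref{chain} again. This gives $\mu=|\nabla f|^2+f\Delta f$ and $\mu_1=f|\nabla f|^2+\frac12f^2\Delta f$. In particular, $\omega=f\Delta f$. Since $\nabla f=0$ almost everywhere on $\{f=0\}$, both assertions follow.

In the second case, we insert $|\varphi_k|=a_k+g_k$ into \eqref{levelk} and obtain
\[
|\nabla\varphi_k|^2=a_k\Delta g_k+\tfrac12\Delta(g_k^2),\qquad
f_k|\nabla\varphi_k|^2=\tfrac12a_k\Delta g_k+\tfrac12\Delta(g_k^2)+\tfrac1{6a_k}\Delta(g_k^3).
\]
Note that $g_k\to g$ in $L_3$. The first identity shows that $a_k\Delta g_k$ converges in the sense of distributions. So $g$ is harmonic, $\frac12\Delta(g^2)=|\nabla g|^2$, and $a_k\Delta g_k\to\omega$. The second identity now gives $\mu_1=\frac12\omega+|\nabla g|^2$, as asserted.
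\end{proof}

\begin{claim}\label{c2}
In $B_2$ we have $fp\ge-\frac14f\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
We construct a test field which is almost monotone and whose divergence is smooth on $K_k$. Let $0\le\chi\in C_c^\infty(B_1)$ be radial with $\chi=1$ on $B_{1/2}$. For $0<s<\frac18$ we put
\[
\chi_s:=\chi(\cdot/s),\qquad \Phi_s(x):=\frac{|x|}{8\pi}\chi_s(x).
\]
As $\Delta^2|x|=-8\pi\delta_0$, we have $\Delta^2\Phi_s=\kappa_s-\delta_0$ with $\kappa_s$ as in \eqref{pointwise}. Let $m_k:=\Delta f_k$ and $m:=\Delta f$. On $B_2$ we define
\[
\zeta_k:=\nabla\Phi_s*m_k,\qquad y_k:=s^{-1}\chi_{2s}*m_k,\qquad y:=s^{-1}\chi_{2s}*m .
\]
Since $f_k$ is Lipschitz, $m_k(B_r(x))\le C_kr^2$, and thus $\zeta_k\in C^1$. Moreover,
\[
\Div\zeta_k=\kappa_s*f_k-f_k,\qquad \nabla\zeta_k=T_k+T_k',\qquad T_k:=\frac1{8\pi}\big(\chi_s\nabla^2|x|\big)*m_k ,
\]
where $|T_k'|+s^{-1}|\zeta_k|\le Cy_k$. The matrix $T_k$ is symmetric and nonnegative, because $|x|$ is convex. Its trace equals $\kappa_s*f_k-f_k-\tr T_k'$. For fixed $s$ we have $y_k\to y$ uniformly. Consequently, the $T_k$ are uniformly bounded, the $\zeta_k$ are uniformly Lipschitz, and $\zeta_k\to\zeta:=\nabla\Phi_s*m$ uniformly, where $|\zeta|\le Csy$.

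Let $0\le\theta\in C_c^\infty(B_2)$. We test the equation for $p_k$ with $\theta\zeta_k$ and use
\[
p_kf_k=0,\qquad S_k:T_k\ge0,\qquad M(\varphi_k):T_k\ge-\tfrac12|\nabla\varphi_k|^2\tr T_k .
\]
This gives
\[
\int p_k\big(\theta\,\kappa_s*f_k+\zeta_k\cdot\nabla\theta\big)\ge-\frac12\int\theta(\kappa_s*f_k-f_k)|\nabla\varphi_k|^2-C_\theta\int_{\supp\theta}y_k\dd\sigma_k-\frac{C_{\theta,s}}k .
\]
Letting $k\to\infty$, we arrive at
\[
\int\theta\,\kappa_s*f\dd p\ge-\frac12\int\theta\,\kappa_s*f\dd\mu+\frac12\int\theta\dd\mu_1-C_\theta\int_{\supp\theta}y\dd(\sigma+|p|),
\]
where $C_\theta$ does not depend on $s$. By \eqref{pointwise}, $\kappa_s*f\to f$ and $y\to0$ boundedly and at every point as $s\to0$. Dominated convergence yields $fp\ge-\frac12(f\mu-\mu_1)$, and we conclude by Claim \ref{c1}.
\end{proof}

\begin{claim}\label{c3}
In $B_2$ we have $\omega\le2\mu'$.
\end{claim}

\begin{proof}[Proof of the claim]
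Let $0\le\theta\in C_c^\infty(B_2)$, and let $w_k$ and $w$ be the Newtonian potentials of the nonnegative measures $\theta\Delta g_k$ and $\theta\Delta g$. Then
\[
\Delta\big(w_k-w+\theta(g_k-g)\big)=2\nabla\theta\cdot\nabla(g_k-g)+(g_k-g)\Delta\theta .
\]
The right-hand side is supported in $B_2$ and tends to zero weakly in $L_2$, hence strongly in $\dot H^{-1}(\R^3)$. Thus $\nabla(w_k-w)+\theta\nabla(g_k-g)\to0$ in $L_2(\R^3)$. In particular, $\nabla w_k\wto\nabla w$. By the lower semicontinuity of the quadratic form \eqref{Q},
\[
\int\theta^2\dd(\omega_1+\omega_2-\omega_3)=\lim_{k\to\infty}Q(w_k-w)=\lim_{k\to\infty}Q(w_k)-Q(w)\ge0 .
\]
So $\omega_3\le\omega_1+\omega_2\le\mu'$.
\end{proof}

On $\{f=0\}$ we have $p\ge0$ by \eqref{crude} and Claim \ref{c1}. On $\{f>0\}$ we have $p\ge-\frac14\omega\ge-\frac12\mu'$ by Claims \ref{c2} and \ref{c3}. Therefore $p+\frac12\mu'\ge0$ in $B_2$. On the other hand, $\eta_k$ converges uniformly to some $\eta\ge0$, and \eqref{contra} implies $\int\eta\dd(p+\frac12\mu')\le-\varepsilon$. This contradiction proves the proposition.
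\end{proof}

A covering argument turns this into an estimate for whole drops.

\begin{theorem}[Lower Bound for the Pressure]\label{pressure}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that all Stokes states satisfy
\[
\int_\Omega p+\frac{\alpha'}2\ge-\varepsilon(A+\alpha)-C_\varepsilon\Big(|\Omega|+\int_\Omega|Du|\Big).
\]
\end{theorem}

\begin{proof}
Let $\delta\le1$ be given by Proposition \ref{locprop}, and put $\delta':=\delta/|B_9|$. Let $O$ be the union of all open balls $B$ with $|\Omega\cap B|>\delta'|B|$. Then $\Omega\subset O$, and $|O|\le C|\Omega|/\delta'$ by Vitali's covering lemma. We take a Whitney covering of $O$ by balls $B_{r_j}(x_j)$ with $r_j=\frac18\operatorname{dist}(x_j,\R^3\setminus O)$, such that the balls $\hat B_j:=B_{4r_j}(x_j)$ have bounded overlap. Let $0\le\eta_j\in C_c^1(B_{r_j}(x_j))$ be a partition of unity on $O$ with $|\nabla\eta_j|\le C/r_j$. The constants of this covering are absolute.

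The ball $B_{9r_j}(x_j)$ is not contained in $O$. Hence $|\overline\Omega\cap\hat B_j|\le\delta r_j^3$. We rescale $\hat B_j$ to $B_4$, replacing $\varphi$ by $r_j^{-1}\varphi(x_j+r_j\,\cdot)$. By \eqref{balance}, Proposition \ref{locprop} applies with $K=\overline\Omega$ and $Z=2Du$. Scaling back, we get
\[
\int\eta_j\big(p+\tfrac12|\nabla'\varphi|^2\big)\ge-C\varepsilon\Big(\mathcal H^2(\Gamma\cap\hat B_j)+\int_{\hat B_j}|\nabla\varphi|^2+\frac1\delta\int_{\hat B_j\cap\Omega}|Du|\Big)
\]
with an absolute constant $C$. We sum over $j$ and use $\int_O|\nabla'\varphi|^2\le\alpha'$ and $\int_O|\nabla\varphi|^2\le2\alpha+2|O|$. After renaming $\varepsilon$, this is the assertion.
\end{proof}

\section{The Bound on the Lifespan}\label{life}

\begin{lem}\label{coercive}
There is an absolute constant $\Lambda$ such that every Stokes state with $\E(\Omega)\le-\Lambda|\Omega|$ satisfies
\[
\E(\Omega)^2\le\Lambda^2\,|\Omega|\int_\Omega|Du|^2 .
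\]
\end{lem}

\begin{proof}
Assume first only that $\E\le0$, i.e.\ $A\le\alpha/2$. Combining Lemma \ref{virial} and Theorem \ref{pressure}, we find
\[
\frac\alpha{12}\le\frac\alpha2-\frac56A\le\frac32\varepsilon\alpha+(C_\varepsilon+1)\Big(|\Omega|+\int_\Omega|Du|\Big).
\]
We choose $\varepsilon=\frac1{36}$ and $\Lambda:=24(C_\varepsilon+1)$. Then
\[
2|\E|\le\alpha\le\Lambda|\Omega|+\Lambda\int_\Omega|Du| .
\]
If $\Lambda|\Omega|\le|\E|$, it follows that $|\E|\le\Lambda\int_\Omega|Du|$. It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{diss}, the condition $\E(\Omega_t)\le-\Lambda|\Omega_t|$ holds for all $t<T$. By Lemma \ref{coercive}, the function $z(t):=-\E(\Omega_t)$ thus satisfies $z'\ge2z^2/(\Lambda^2|\Omega_0|)$. Integration gives
\[
0<\frac1{z(t)}\le\frac1{z(0)}-\frac{2t}{\Lambda^2|\Omega_0|}\qquad\text{for all }t<T. \qedhere
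\]
\end{proof}

\begin{rem}
The same bound holds for every family of Stokes states of fixed volume, given for almost all $t\in(0,T)$, which satisfies
\[
\E(\Omega_t)+2\int_0^t\int_{\Omega_s}|Du|^2\dd x\dd s\le\E(\Omega_0).
\]
Indeed, the argument applies to $z(t):=|\E(\Omega_0)|+2\int_0^t\int_{\Omega_s}|Du|^2\le|\E(\Omega_t)|$. So the bound cannot be avoided by continuing the flow through singular times, as long as the drop stays connected and this inequality is respected.
\end{rem}

\section{Short Time Existence and the Breakdown Criterion}\label{exist}

As in \cite{gp,mp}, we write the problem as a fully nonlinear parabolic equation for the height function. The space $X_1$ is chosen so rough that a bound on $1/r(\Gamma)$ gives compactness in it. Abels and Butz use rough height functions for the same purpose in the case of the curve diffusion flow, see \cite{ab}.

We need the $L_4$-theory of the traction problem for the Stokes system, cf.\ \cite{gm,mw} and Chapter 7 in \cite{ps}. On a half space, $\|\nabla u\|_{L_4}+\|p\|_{L_4}$ is bounded by a constant times the sum of $\|\Div u\|_{L_4}$ and the norm of $\xi\mapsto\int(2Du-pI):\nabla\xi$ in $(\dot W^1_{4/3})'$. Together with Korn's inequality, this gives on bounded $C^1$-domains that
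\begin{equation}\label{stokesop}
(u,p,\rho)\mapsto\Big(\xi\mapsto\int_\Omega\big((2Du-pI):\nabla\xi+\rho\cdot\xi\big),\ \ \Div u,\ \ \xi\mapsto\int_\Omega u\cdot\xi\Big)
\end{equation}
is an isomorphism from $W_4^1\times L_4\times\mathcal R$ onto $(W^1_{4/3})'\times L_4\times\mathcal R'$.

For $h\in U$, let $(u,p,\rho)$ be the preimage of $(\ell,0,0)$ on $\Omega_h$, and set $F(h):=u\cdot\nu(h)$. The multiplier $\rho$ compensates a possible torque. After the pull-back by $\Theta_h$, the operator \eqref{stokesop} depends smoothly on $h\in C^1(\Sigma)$. By Section \ref{potential} and \eqref{G}, $\ell$ depends smoothly on $h\in X_1$. Hence $F\in C^\infty(U;X_0)$, and we consider
\begin{equation}\label{evol}
\partial_th=F(h),\qquad h(0)=h_0 .
\end{equation}

\begin{lem}[The Linear Problem]\label{linear}
For every $h\in U$ the operator $\partial_t-F'(h)$ is an isomorphism from
\[
\{k\in W^1_4(0,1;X_0)\cap L_4(0,1;X_1):k(0)=0\}
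\]
onto $L_4(0,1;X_0)$. In particular, $F'(h)$ generates an analytic semigroup on $X_0$ with domain $X_1$.
\end{lem}

\begin{proof}
We call a term negligible if it is given by a compact linear operator applied to $k\in X_1$. By Ehrling's lemma, its norm is at most $\varepsilon\|k\|_{X_1}+C_\varepsilon\|k\|_{X_0}$ for every $\varepsilon>0$. Let $(\dot u,\dot p,\dot\rho)$ be the derivative of the pulled back solution in the direction $k$. Up to a negligible term,
\[
F'(h)k=\dot u\cdot\nu(h)-w\cdot\nabla k,
\]
where the vector field $w\in X_0$ arises from differentiating $\nu$. The triple $(\dot u,\dot p,\dot\rho)$ solves the pulled back Stokes system with the right-hand side
\begin{equation}\label{linload}
\xi\mapsto-\int_\Sigma\big(\partial_{\nabla h}G(x,h,\nabla h)\nabla k\big):\nabla_\Sigma\xi ,
\end{equation}
up to data which are bounded by $C\|k\|_{C^{1,1/8}}$ and are therefore negligible.

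We freeze the coefficients at $x_0\in\Sigma$. After flattening $\Sigma$ and a linear change of coordinates, the frozen system is the Stokes system on the half space which is tangent to $\Omega_h$ at $\Theta_h(x_0)$. The frozen integral in \eqref{linload} is the second variation of the area of its boundary plane in the directions $kn_\Sigma(x_0)$ and $\xi$. The tangential terms cancel upon integration by parts, so \eqref{linload} becomes the normal load $gn$ with $g=(n\cdot n_\Sigma)(x_0)\Delta k$. By Fourier transformation, this load produces the boundary velocity $\frac12(-\Delta)^{-1/2}g\,n$. Thus the frozen version of $F'(h)$ is
\[
\mathcal L_0:=-\tfrac12(-\Delta)^{1/2}-w(x_0)\cdot\nabla\qquad\text{on }\R^2 .
\]

Let $\theta$ be a smooth cut-off function supported in $B_\delta(x_0)$. We apply the half space estimate to the difference between $(\theta\dot u,\theta\dot p)$ and the frozen solution which belongs to $\theta k$. The commutators with $\theta$ are negligible: They consist of $\dot u\nabla\theta$, of volume forces bounded in $L_4$, and of boundary terms bounded by $C\|k\|_{C^1}$. All coefficients are of class $C^{1/4}$ and so deviate from their frozen values by at most $C\delta^{1/4}$. The coefficients on the boundary belong to $X_0$, and for them we use
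\[
\|ab\|_{X_0}\le C\big(\|a\|_\infty\|b\|_{X_0}+\|a\|_{X_0}\|b\|_\infty\big),
\]
where $b=\nabla(\theta k)$ or $b=\theta\dot u$, so that the last summand is negligible. For small $\delta$, the errors $C\delta^{1/4}(\|\nabla(\theta\dot u)\|_{L_4}+\|\theta\dot p\|_{L_4})$ can be absorbed. Taking traces, whose $L_4$-norms are negligible, we obtain
\begin{equation}\label{freeze}
\|\theta F'(h)k-\mathcal L_0(\theta k)\|_{W_4^{3/4}(\R^2)}\le C\delta^{1/4}\|\theta k\|_{X_1}+\varepsilon\|k\|_{X_1}+C_{\theta,\varepsilon}\|k\|_{X_0},
\end{equation}
where $C$ does not depend on $x_0$, $\delta$, and $\theta$.

By Mikhlin's theorem, $\mathcal L_0$ generates an analytic semigroup on $L_4(\R^2)$ with domain $W^1_4(\R^2)$. By the theorem of Da Prato and Grisvard, see \cite{dg}, it has maximal $L_4$-regularity on $(L_4,W_4^1)_{3/4,4}=W_4^{3/4}$, uniformly in $x_0$. We apply this to $\theta_jk$, where $(\theta_j)$ is a finite partition of unity. Choosing first $\delta$ and then $\varepsilon$ small in \eqref{freeze}, we find for $0<t\le1$
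\[
\|\partial_tk\|_{L_4(0,t;X_0)}+\|k\|_{L_4(0,t;X_1)}\le C\|\partial_tk-F'(h)k\|_{L_4(0,t;X_0)}+C\|k\|_{L_4(0,t;X_0)} .
\]
Gronwall's lemma removes the last term. The same estimate holds uniformly for the convex combinations of $F'(h)$ and the pseudodifferential operator $-(1-\Delta_\Sigma)^{1/2}$, since their frozen symbols are smooth, homogeneous of degree one, and have negative real part. The latter operator has maximal $L_4$-regularity on $X_0$, again by \cite{dg}. The method of continuity gives the first assertion. The second one follows from it, see Proposition 3.5.2 in \cite{ps}.
\end{proof}

We now use the following result, see Theorem 8.1.1 and Section 8.3 in \cite{lunardi}: Let $X_1\hookrightarrow X_0$ densely, let $U\subset X_1$ be open, and let $F\in C^\infty(U;X_0)$ be such that every $F'(h)$ generates an analytic semigroup with domain $X_1$. Then each point of $U$ has a neighborhood and a time $T_0>0$, such that \eqref{evol} has a solution in $C([0,T_0];U)\cap C^1([0,T_0];X_0)$ for all $h_0$ in this neighborhood. If $F$ depends smoothly on finitely many parameters, then so does this solution, on compact subintervals of its interval of existence.

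\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{linear}, \eqref{evol} has a local solution. The difference $k$ of two solutions satisfies $\|\partial_tk-F'(h_0)k\|_{X_0}\le o(1)\|k\|_{X_1}$ as $t\to0$. By Lemma \ref{linear}, it vanishes for small times. Changing the reference surface when necessary, we obtain a unique maximal family of drops which solves \eqref{evol}.

This evolution commutes with translations and with the reflection $x_3\mapsto-x_3$. By uniqueness, $\Omega_t$ stays symmetric, and so $q$ is odd in $x_3$. For $\xi\in\mathcal R$, the component $\xi_3$ does not depend on $x_3$ and $\nabla\xi$ is skew symmetric. Hence $\ell(\xi)=0$ by \eqref{rellich}. Testing with $\xi=\rho$ shows $\rho=0$. Thus we have found a normalized solution of \eqref{g1}--\eqref{g4}. Conversely, every normalized solution solves \eqref{evol}.

Smoothness follows by the parameter trick, cf.\ \cite{angenent,ep}. After a shift in time, it suffices to consider a time $t_0>0$ such that the solution is a graph over one surface $\Sigma$ on $[0,2t_0]$. For $(\lambda,a)\in\R\times\R^3$ close to $(1,0)$, the height function $h_{\lambda,a}$ of $\Gamma_{\lambda t}+ta$ is the unique solution of
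\[
\partial_th=\lambda F(h)+a\cdot\nu(h),\qquad h(0)=h_0 .
\]
Therefore $h_{\lambda,a}(t_0,x)$ is smooth in $(\lambda,a)$ for each $x\in\Sigma$. For small $a\in T_x\Sigma$, the points $x-t_0a+h_{\lambda,a}(t_0,x)n_\Sigma(x)$ represent $\Gamma_{\lambda t_0}$ locally as a graph. So the surfaces are smooth in space and time.

Finally, let $T_{\max}<\infty$, and assume that $r(\Gamma_{t_j})>r_0>0$ for a sequence $t_j\to T_{\max}$. Each $\Omega_{t_j}$ is a connected union of balls of radius $r_0$ and has volume $|\Omega_0|$. Hence the diameters are bounded. The boundaries are locally graphs with uniform $C^{1,1}$-bounds. After translations, a subsequence converges in $C^1$ to the boundary of a drop, which we write as $\Gamma_{h_*}$ over some $\Sigma$. For large $j$, the translated surfaces are graphs over $\Sigma$, whose height functions are bounded in $C^{1,1}(\Sigma)$. As this space embeds compactly into $X_1$, they converge to $h_*$ in $X_1$. Thus the solution exists up to $t_j+T_0$ with $T_0>0$ independent of $j$. This contradicts the maximality of $T_{\max}$.
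\end{proof}

\begin{proof}[Proof of Corollary \ref{spheroid}]
After a translation, the spheroid is symmetric. The ratio $V_0/\alpha$ is its depolarization factor, which is asymptotic to $\lambda^{-2}\log\lambda$ as $\lambda\to\infty$, see \S4 in \cite{ll}. Moreover, $A\le CV_0^{2/3}\lambda^{1/3}$. For large $\lambda$ we conclude
\[
\E(\Omega_0)\le-\frac{\lambda^2}{4\log\lambda}V_0\le-\Lambda V_0 ,
\]
and Theorems \ref{main} and \ref{local} apply.
\end{proof}

\begin{rem}\label{limits}
By scaling, every symmetric shape with $\alpha(\Omega)>2\Lambda|\Omega|$ breaks down in all sufficiently strong fields. The constant $\Lambda$ stems from a compactness argument and is not explicit. In particular, we make no assertion about an initially spherical drop, for which $\alpha=3|\Omega|$. Neither do we prove that the singularity is a cone.
\end{rem}

\end{document}
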